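\documentclass[11pt,fleqn,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{summary}[theorem]{Summary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\title{Solving singular eigenvalue problems\\ by projections of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a singular pencil can be computed from a generic projection whose size is the normal rank, followed by a residual test. We remove the restriction on the size. For every pencil and all $p$ and $q$ we determine the complete Kronecker structure of a generic $p\times q$ projection. The same result holds for matrix polynomials of any degree, except for the individual minimal indices, which we show are then not determined by the eigenstructure of the problem. We also bound the probability that the residual test can be misled. The bound covers all trial eigenvalues and vectors at once, and for Gaussian projections both its exponent and its constant are optimal.
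\end{abstract}

\section{Introduction}\label{sec:intro}
We study the projection method of Hochstenbach, Mehl, and Plestenjak \cite{HMP23} for singular eigenvalue problems. Let
\[
P(\lambda)=A_0+\lambda A_1+\cdots+\lambda^dA_d,\qquad A_i\in\C^{n,m},\quad d\ge1,
\]
be a nonzero matrix polynomial; pencils are the case $d=1$. We allow $A_d=0$ and put $P(\infty):=A_d$. The \emph{normal rank} of $P$ is $r:=\max_{\zeta\in\C}\rank P(\zeta)$, and $\lambda_0\in\C\cup\{\infty\}$ is an \emph{eigenvalue} if $\rank P(\lambda_0)<r$. A \emph{projection} of $P$ is a matrix polynomial
\begin{equation}\label{proj}
Q(\lambda):=W^*P(\lambda)\,Z,\qquad W\in\C^{n,p},\quad Z\in\C^{m,q},
\end{equation}
where $1\le p\le n$ and $1\le q\le m$.

The main theorem of \cite{HMP23} concerns $d=1$ and $p=q=r$. It states that $Q$ is generically regular, that it inherits the regular part of $P$, and that its additional eigenvalues are simple and can be recognized from residuals. This theorem and its later extensions leave three points open.
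\begin{itemize}
\item The size of the projection has to equal the normal rank, which may not be known. The effect of a wrong size is discussed in \cite[Sec.~8]{HMP23} by means of a sketched argument and experiments.
\item The extension to matrix polynomials in \cite[Sec.~3]{HMPpoly} is derived for square problems whose eigenvalues are semisimple.
\item The residual test distinguishes zero from nonzero, whereas an algorithm compares with a threshold. Genericity says nothing about how small a nonzero residual may be.
\end{itemize}
Theorem~\ref{main} settles the first two points. It applies to all $n$, $m$, $d$, $p$, and $q$, and for pencils it gives every Kronecker invariant of $Q$ in closed form. Theorem~\ref{prob} settles the third point for all $p,q\le r$. For instance, for complex Gaussian $W$ and $Z$ with $p=q=r$, the probability that the residuals of any trial eigentriplet $(\mu,x,y)$ fall below $t\,\sigma_r(P(\mu))$ is at most $r(M+N)\,t^2$. Here $M+N>0$ is the sum of the minimal indices of $P$.

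We proceed as follows. Section~\ref{sec:review} reviews earlier work, and Section~\ref{sec:prelim} collects the facts that we need. The generic structure of projections is described in Section~\ref{sec:proj}, and the residual test is analyzed in Section~\ref{sec:test}. Section~\ref{sec:nrank} draws the consequences for a wrongly estimated normal rank. The two main proofs are postponed to Sections~\ref{sec:proof} and~\ref{sec:proof2}, and Section~\ref{sec:concl} concludes.

We write $\|\cdot\|$ for the 2-norm, $\sigma_i$ for the $i$th largest singular value, and $a_+:=\max(a,0)$.

\section{Review of projections to the normal rank}\label{sec:review}
Our starting point is \cite[Thm.~4.2]{HMP23}, which is derived there from the theory of rank-completing perturbations in \cite{HMP19}. In our notation it reads as follows.

\begin{summary}\label{summ}
Let $d=1$ and $p=q=r$. For generic $W$, and for $Z$ in a generic set that depends on $W$, the pencil $Q$ is regular. Its Kronecker form consists of the regular part of $P$ and of simple eigenvalues that are not eigenvalues of $P$. An eigenvalue $\mu$ of $Q$ with right and left eigenvectors $x$ and $y$ is an eigenvalue of $P$ if and only if
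\begin{equation}\label{res}
\alpha:=\|P(\mu)Zx\|\qquad\text{and}\qquad\beta:=\|y^*W^*P(\mu)\|
\end{equation}
both vanish.
\end{summary}

As in \cite{HMP23}, we call an eigenvalue of $Q$ \emph{true} if it is an eigenvalue of $P$, and \emph{random} otherwise. Summary~\ref{summ} has been extended to Hermitian pencils with $Z=W$ in \cite{HMP3} and to matrix polynomials in \cite{HMPpoly}, in both cases with $p=q=r$. Sparse choices of $W$ and $Z$ are proposed in \cite{MW}, together with a scheme for correcting the rank. Kressner and Plestenjak \cite{KP} have analyzed the condition numbers of the simple true eigenvalues of $Q$ for random $W$ and $Z$. Theorem~\ref{prob} addresses the complementary question of whether a value can be accepted wrongly.

Two other lines of work are close to Theorem~\ref{main}. De Ter\'an and Dopico \cite{DD07,DD16} describe generic low-rank perturbations of pencils. The loss of the largest Jordan blocks is familiar from that theory, and it is predicted for projections in \cite[Rem.~8.2]{HMP23}. Computing minimal indices from generic ranks of convolution matrices is also an idea of \cite{DD07}. The theory of row or column completions (see \cite{ABMR} and its references) asks which structures can occur when rows, or columns, are added. We remove rows and columns simultaneously and identify the structure that occurs generically.

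\section{Preliminaries}\label{sec:prelim}
We set $Y:=W^*$. A property of $(W,Z)$ holds \emph{generically} if it holds outside the zero set of a nonzero complex polynomial in the entries of $Y$ and $Z$. Suppose that a property can be expressed by finitely many polynomial equations, logical connectives, and quantifiers over $\C$. By Chevalley's theorem \cite[Lecture~3]{Harris} it then defines a constructible set, so it holds generically if and only if it holds almost everywhere. All properties in Theorem~\ref{main} are of this kind. By Fubini's theorem, we may therefore establish each of them by choosing $Y$ and $Z$ one after the other, in either order.

The \emph{structural indices} $0\le\kappa_1(\lambda_0)\le\cdots\le\kappa_r(\lambda_0)$ of $P$ at $\lambda_0\in\C$ are the exponents of $\lambda-\lambda_0$ in the Smith form. Equivalently, $\kappa_1(\lambda_0)+\cdots+\kappa_i(\lambda_0)$ is the smallest order of vanishing at $\lambda_0$ of an $i\times i$ minor of $P$. The indices at $\infty$ are those of $\lambda^dP(1/\lambda)$ at $0$, and we use the same $d$ for all projections of $P$. The number of zero indices at $\lambda_0$ is $\rank P(\lambda_0)$. For a pencil, the nonzero indices are the sizes of the Jordan blocks. An eigenvalue is \emph{simple} if its indices sum to $1$. We define
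\[
e_i=e_i(P):=\sum_{\lambda_0\in\C\cup\{\infty\}}\big(\kappa_1(\lambda_0)+\cdots+\kappa_i(\lambda_0)\big),\qquad i=0,\dots,r.
\]
This sequence is convex, since the structural indices are nondecreasing.

Let $m_1,\dots,m_{m-r}$ be the right minimal indices of $P$, and let $M$ and $N$ be the sums of the right and of the left minimal indices. The space of polynomial vectors $x$ of degree less than $j$ with $Px=0$ has dimension
\begin{equation}\label{nu}
\nu_j(P)=\sum_{i=1}^{m-r}(j-m_i)_+;
\end{equation}
see \cite{Forney}. The number of right minimal indices equal to $j$ is thus $\nu_{j+1}-2\nu_j+\nu_{j-1}$. The \emph{index sum theorem} \cite{DDM} states that
\begin{equation}\label{ist}
rd=e_r+M+N.
\end{equation}

We also need minimal bases of the row and column spaces. By \cite{Forney}, the row space of $P$ over $\C(\lambda)$ has a polynomial basis $R(\lambda)$, of size $r\times m$, whose row degrees $a_1,\dots,a_r$ sum to $M$ and which has rank $r$ at every $\mu\in\C\cup\{\infty\}$. Here the $i$th row of $R(\infty)$ is the coefficient of $\lambda^{a_i}$ in the $i$th row of $R$. Likewise, the column space has a basis $C(\lambda)$, of size $n\times r$, with column degrees $b_1,\dots,b_r$ that sum to $N$. If $\mu$ is not an eigenvalue of $P$, then
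\begin{equation}\label{RC}
\ker R(\mu)=\ker P(\mu),\qquad \operatorname{range}C(\mu)=\operatorname{range}P(\mu).
\end{equation}
Indeed, these spaces agree for all but finitely many $\mu$, and they vary continuously where the ranks are $r$.

Finally, we recall the Kronecker canonical form \cite{Gan}. Every pencil is strictly equivalent to a direct sum of Jordan blocks $J_k(\lambda_0)$ with $\lambda_0\in\C\cup\{\infty\}$, of one block $L_\varepsilon=[0\ \,I_\varepsilon]-\lambda\,[I_\varepsilon\ \,0]$ for each right minimal index $\varepsilon$, and of one block $L_\eta^\top$ for each left minimal index $\eta$.

\section{Projections of arbitrary size}\label{sec:proj}
We can now state the main result. It does not require $P$ to be singular.

\begin{theorem}\label{main}
Let $P$ be an $n\times m$ matrix polynomial of normal rank $r$, let $1\le p\le n$ and $1\le q\le m$, and put $\rho:=\min(p,q,r)$. Then generically the following statements hold for the projection $Q$ in \eqref{proj}.
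\begin{enumerate}
\item The normal rank of $Q$ is $\rho$. At every eigenvalue $\lambda_0$ of $P$, the structural indices of $Q$ are $\kappa_1(\lambda_0),\dots,\kappa_\rho(\lambda_0)$; that is, the $r-\rho$ largest ones are lost.
\item The random eigenvalues of $Q$ are finite and simple. Their number, and the sums $M'$ and $N'$ of the right and left minimal indices of $Q$, are as follows.
\[
\begin{array}{lccc}\hline
\text{Size}&\text{Random eigenvalues}&M'&N'\\ \hline
p,q>r&0&M&N\\
p=r<q&N&M&0\\
q=r<p&M&0&N\\
p=q\le r&pd-e_p&0&0\\
p<\min(q,r)&0&pd-e_p&0\\
q<\min(p,r)&0&0&qd-e_q\\ \hline
\end{array}
\]
\item Let $p=q\le r$, let $\mu$ be an eigenvalue of $Q$ with right and left eigenvectors $x$ and $y$, and define $\alpha$ and $\beta$ by \eqref{res}. If $\mu$ is true, then $\alpha=\beta=0$. If $p<r$, then every random eigenvalue has $\alpha\ne0$ and $\beta\ne0$. If $p=r$, then $M$ random eigenvalues have $\alpha=0\ne\beta$, and the other $N$ have $\alpha\ne0=\beta$.
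\item For all $j\ge0$,
\begin{equation}\label{formula}
\nu_j(Q)\ge\max\big\{0,\ \nu_j(P)-(m-q)\,j,\ (q-\rho)\,j-M'\big\},
\end{equation}
and equality holds if $d=1$. The same is true for $\nu_j(Q^\top)$ with $P^\top,n,p,N'$ in place of $P,m,q,M'$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. For $d=1$, the theorem determines the Kronecker form of $Q$ up to the location of the random eigenvalues. The case $d=1$, $p=q=r$ contains Summary~\ref{summ}.

\begin{remark}
A nonzero polynomial in $(Y,Z)$ cannot vanish on all real pairs. If $m=n$ and $p=q$, it cannot vanish on all pairs $(W^*,W)$ either, because the entries of $W$ and their conjugates are algebraically independent functions. Hence Theorem~\ref{main} also holds for almost all real $W$ and $Z$, and for almost all complex one-sided projections $W^*P(\lambda)W$. The latter are used for Hermitian pencils in \cite{HMP3}. Here no symmetry of $P$ is needed, but we make no statement about sign characteristics.
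\end{remark}

\begin{example}\label{ex:pencil}
The $18\times18$ pencil in \cite[Ex.~7.2]{HMP23} has the blocks $L_1$, $L_2$, $L_1^\top$, $L_2^\top$, $J_4(1)$, $J_2(1)$, $J_1(1)$, $J_2(\infty)$, and $J_1(\infty)$. Thus $r=16$, $M=N=3$, $e_{16}=10$, $e_{15}=4$, and $e_{14}=1$. Theorem~\ref{main} gives the following generic structures.
\[
\begin{array}{cllc}\hline
(p,q)&\text{True Jordan blocks}&\text{Singular blocks}&\text{Random eigenvalues}\\ \hline
(17,17)&\text{all}&L_3,\ L_3^\top&0\\
(16,16)&\text{all}&\text{none}&6\\
(15,18)&J_2(1),\ J_1(1),\ J_1(\infty)&L_1,\ L_2,\ L_8&0\\
(15,17)&J_2(1),\ J_1(1),\ J_1(\infty)&L_3,\ L_8&0\\
(15,15)&J_2(1),\ J_1(1),\ J_1(\infty)&\text{none}&11\\
(14,14)&J_1(1)&\text{none}&13\\ \hline
\end{array}
\]
For instance, for $(p,q)=(15,17)$, formula \eqref{formula} becomes $\nu_j(Q)=\max\{0,\,j-3,\,2j-11\}$, whose slope changes at $j=3$ and $j=8$. The last two rows agree with the computations reported in \cite[Ex.~8.3]{HMP23}.
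\end{example}

It is natural to ask whether \eqref{formula} is an equality for all $d$. The next example shows that it is not, and that no other formula in terms of the eigenstructure of $P$ can replace it.

\begin{example}\label{ex:counter}
The regular quadratic polynomials
\begin{align*}
P_1(\lambda)&=\diag(\lambda^2-1,\ \lambda^2-4,\ \lambda^2-9),\\
P_2(\lambda)&=\diag\big((\lambda-1)(\lambda-2),\ (\lambda+1)(\lambda-3),\ (\lambda+2)(\lambda+3)\big)
\end{align*}
have the same eigenstructure, namely the simple eigenvalues $\pm1,\pm2,\pm3$. A generic $1\times3$ projection of either one is strictly equivalent to the row of its diagonal entries. For $P_1$ these entries span the same space as $1$ and $\lambda^2$. So the projection is equivalent to $[1\ \ \lambda^2\ \ 0]$, with right minimal indices $0$ and $2$. For $P_2$ the entries are linearly independent. So the projection is equivalent to $[1\ \ \lambda\ \ \lambda^2]$, with right minimal indices $1$ and $1$.
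\end{example}

\section{Reliability of the residual test}\label{sec:test}
In practice a computed triplet $(\mu,x,y)$ is accepted if the residuals \eqref{res} are below a threshold. One would like to conclude that $\sigma_r(P(\mu))$, the distance from $P(\mu)$ to the matrices of rank less than $r$, is small as well. The triplet depends on $W$ and $Z$ and is affected by rounding errors, so we look for a statement about all triplets simultaneously.

Let $p,q\le r$. If $M+N>0$, we put
\begin{equation}\label{cD}
c:=2r-p-q+1,\qquad D:=M\binom{r}{p-1}\binom{r-1}{q-1}+N\binom{r-1}{p-1}\binom{r}{q-1}.
\end{equation}
If $M=N=0$, we put $c:=2r-p-q+2$ and $D:=\binom r{p-1}\binom r{q-1}$ instead. A \emph{Gaussian} matrix has independent entries with density $\pi^{-1}e^{-|z|^2}$ on $\C$.

\begin{theorem}\label{prob}
Let $P$ be an $n\times m$ matrix polynomial of normal rank $r$, let $1\le p,q\le r$, and let $t>0$. For $\mu\in\C\cup\{\infty\}$ and arbitrary unit vectors $x\in\C^q$ and $y\in\C^p$, define $\alpha$ and $\beta$ by \eqref{res}.
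\begin{enumerate}
\item If $W$ and $Z$ are independent and Gaussian, then
\begin{equation}\label{gauss}
\Prob\big(\exists\,\mu,x,y:\ \alpha^2+\beta^2<t^2\sigma_r(P(\mu))^2\big)\le\frac{D\,t^{2c}}{c!}.
\end{equation}
\item If $W$ and $Z$ are independent and uniformly distributed among the complex matrices with orthonormal columns, then
\[
\Prob\big(\exists\,\mu,x,y:\ (m-q+1)\,\alpha^2+(n-p+1)\,\beta^2<t^2\sigma_r(P(\mu))^2\big)\le\Big(1+\frac1c\Big)^c\,\frac{D\,t^{2c}}{c!}.
\]
\item Let $P$ be the direct sum of $M\ge1$ blocks $L_1$ and $N\ge1$ blocks $L_1^\top$. Then, for all $p,q\le r=M+N$, the ratio of the two sides of \eqref{gauss} tends to $1$ as $t\to0$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:proof2}. The bounds do not involve the coefficients of $P$ or the multiplicities of its eigenvalues.

Consider the setting of \cite[Algorithm~1]{HMP23} for an $n\times n$ problem with $p=q=r=n-k$ and $M+N>0$. Then $c=1$ and $D=r(M+N)$. By item~2, with probability at least $1-\theta$, every triplet with $\max(\alpha,\beta)\le\delta$ satisfies
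\[
\sigma_r(P(\mu))\le2\,\delta\,\sqrt{r\,(k+1)(M+N)/\theta}.
\]
The unknown $M+N$ may be replaced by $rd$ because of \eqref{ist}. This is a statement of backward type: it places $\mu$ in a pseudospectrum of $P$, and it does not bound the distance from $\mu$ to an eigenvalue.

\section{Normal rank}\label{sec:nrank}
It is argued in \cite[Sec.~8]{HMP23} that an underestimate of the normal rank reveals itself through eigenvalues with two nonzero residuals, and that an overestimate makes all residuals vanish. We can now prove this for all matrix polynomials, with exactly one class of exceptions.

\begin{corollary}\label{cor:rank}
Let $p=q$. Then generically the following holds.
\begin{enumerate}
\item[a)] If $p>r$, then $Q$ is singular, and $\alpha=\beta=0$ whenever $Q(\mu)x=0$ and $y^*Q(\mu)=0$.
\item[b)] If $p=r$, then $Q$ is regular and has no eigenvalue with $\alpha\beta\ne0$.
\item[c)] If $p<r$, then $Q$ is regular and has exactly $pd-e_p$ eigenvalues with $\alpha\beta\ne0$. This number is at least $p(M+N)/r$. It is zero if and only if $P(\lambda)=\varphi(\lambda)A$ for a scalar polynomial $\varphi$ and a constant matrix $A$.
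\end{enumerate}
\end{corollary}

\begin{proof}
If $p>r$, items 1 and 2 of Theorem~\ref{main} give $\rank Q(\mu)=\rank P(\mu)$ for all $\mu$. Hence $Q(\mu)$ has the same kernel as $P(\mu)Z$ and the same left kernel as $W^*P(\mu)$, which proves a). Part b) and the count in c) are contained in items 2 and 3.

By convexity and \eqref{ist}, we have $e_p/p\le e_r/r=d-(M+N)/r$, which gives the lower bound. If $e_p=pd$ with $p<r$, then $e_p/p=e_r/r=d$, and convexity forces $e_1=d$. The equality $e_1=d$ says that the greatest common divisor $\varphi$ of the entries of $P$ has the largest degree occurring among these entries. So $P=\varphi A$. Conversely, if $P=\varphi A$, then all $i\times i$ minors are constant multiples of $\varphi^i$, and $e_i=id$.
\end{proof}

An underestimate therefore loses the $r-p$ largest Jordan blocks of each eigenvalue, and it is detectable unless the problem is essentially scalar. By Theorem~\ref{prob}, the values that pass the test can still be trusted.

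\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We begin with three lemmas. The first is a statement of Bertini type.

\begin{lemma}\label{lem:bertini}
Let $F$ be a matrix polynomial with $m$ columns that has constant rank $a\ge1$ on a set $\G\subseteq\C$ with finite complement, and let $1\le q\le m$. For almost all $Z\in\C^{m,q}$ the following holds.
\begin{enumerate}
\item[a)] If $q\ne a$, then $\rank F(\mu)Z=\min(a,q)$ for all $\mu\in\G$.
\item[b)] If $q=a$ and $F$ has $a$ rows, then all zeros of $\det(F(\lambda)Z)$ in $\G$ are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\mu\in\G$, the map $Z\mapsto F(\mu)Z$ is a linear surjection onto a copy of $\C^{a,q}$. Hence the condition $\rank F(\mu)Z\le\min(a,q)-i$ has codimension $i(|a-q|+i)$. When this number is at least $2$, the pairs $(\mu,Z)$ that satisfy the condition form a constructible set of dimension less than $mq$, so almost no $Z$ occurs in such a pair. Taking $i=1$ proves a).

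Now let $q=a$. Taking $i=2$ shows that, for almost all $Z$, we have $\rank F(\mu)Z\ge a-1$ on all of $\G$. Put $f(\mu,Z):=\det(F(\mu)Z)$. At a zero of $f$ with $\mu\in\G$ where the rank is $a-1$, the derivative with respect to $Z$ is
\[
E\mapsto\operatorname{tr}\big(\operatorname{adj}(F(\mu)Z)\,F(\mu)E\big).
\]
It is nonzero, because the adjugate is nonzero and $F(\mu)$ is surjective. These zeros thus form a complex manifold of dimension $ma$. The critical points of its projection $(\mu,Z)\mapsto Z$ are the points where $\partial f/\partial\mu=0$. By Sard's theorem, almost no $Z$ is a critical value.
\end{proof}

The other two lemmas describe the removal of one column or one row of a pencil. Note that $\nu_j(YFZ)$ is the nullity of a matrix whose entries are polynomials in $(Y,Z)$. Its generic value is therefore its minimum, and an upper bound needs to be verified for one choice only.

\begin{lemma}\label{lem:col}
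Let $F$ be a pencil with $m\ge2$ columns, and let $j\ge0$. For generic $Z\in\C^{m,m-1}$ we have $\nu_j(FZ)\le(\nu_j(F)-j)_+$.
\end{lemma}

\begin{proof}
If $Z$ has full rank and its range is $\{x:v^\top x=0\}$, then $\nu_j(FZ)$ is the nullity of the map $x\mapsto v^\top x$ on the space of null vectors of $F$ of degree less than $j$. It suffices to find $v$ for which this map has rank $\min(\nu_j(F),j)$. We may assume that this number is positive and that $F$ is in Kronecker form, with right minimal indices $\varepsilon_i$.

The null vectors in question are $\sum_ig_ix_i$ with $\deg g_i<j-\varepsilon_i$, where $x_i$ equals $(1,\lambda,\dots,\lambda^{\varepsilon_i})^\top$ in the columns of the block $L_{\varepsilon_i}$ and is zero elsewhere. For any integers $0\le k_i\le\varepsilon_i$ we can choose $v$ with $v^\top x_i=\lambda^{k_i}$ for all $i$. The image of the map is then spanned by the monomials with exponents in the intervals $[k_i,\,k_i+j-\varepsilon_i)$, where $\varepsilon_i<j$. Each of these intervals can be placed anywhere in $[0,j)$. Place them consecutively from the left, and if one no longer fits, let it end at $j$. Then the intervals are disjoint or cover $[0,j)$. Their lengths sum to $\nu_j(F)$, and the claim follows.
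\end{proof}

\begin{lemma}\label{lem:row}
Let $F$ be an $s\times m$ pencil of normal rank $s\ge2$, and let $j\ge0$. For generic $Y\in\C^{s-1,s}$ we have
\[
\nu_j(YF)\le\max\big\{\nu_j(F),\ (m-s+1)\,j-(s-1)+e_{s-1}(F)\big\}.
\]
\end{lemma}

\begin{proof}
A M\"obius transformation commutes with multiplication by $Y$, preserves the minimal indices, and only relocates the eigenvalues \cite{MMMM}. So we may assume that
\[
F=\diag(J-\lambda I,\ L_{\varepsilon_1},\dots,L_{\varepsilon_{m-s}}).
\]
The minimal polynomial $\chi$ of $J$ has degree $e_s(F)-e_{s-1}(F)$. For $u\in\C^s$, consider the linear space
\[
\mathcal S_u:=\{(x,g):\ Fx=g\,u,\ \deg x<j,\ \deg g\le j\},
\]
where $g$ is a scalar polynomial. If $u\ne0$ spans $\ker Y$, then $\nu_j(YF)=\dim\mathcal S_u$. The generic value of $\dim\mathcal S_u$ is its minimum, so it is enough to bound it for one $u$. We choose this $u$ block by block.

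In the block $J-\lambda I$, take a vector $u'$ whose minimal annihilating polynomial with respect to $J$ is $\chi$. The map $\sum_i\lambda^iw_i\mapsto\sum_iJ^iw_i$ sends every $(J-\lambda I)x'$ to zero. Hence $(x,g)\in\mathcal S_u$ implies $g(J)u'=0$, and $\chi$ divides $g$.

In a block $L_\varepsilon$ with $\varepsilon\le j$, take the zero vector. In a block $L_\varepsilon$ with $\varepsilon>j$, choose nodes $\xi_1,\dots,\xi_{\varepsilon-j}$ and take the entries $u_k=\sum_l\xi_l^k$ for $k=0,\dots,\varepsilon-1$. All nodes of all blocks are chosen distinct and different from the eigenvalues of $J$. For a polynomial vector $w=(w_0,\dots,w_{\varepsilon-1})^\top$ and $0\le b<\varepsilon-j$, let
\[
\ell_b(w):=\sum_{i=0}^j\big(\text{coefficient of $\lambda^i$ in $w_{b+i}$}\big).
\]
If $w=L_\varepsilon x'$ with $\deg x'<j$, then $w_k=x'_{k+1}-\lambda x'_k$ and the sum telescopes to zero. On the other hand, for $w_k=g\,u_k$ we get $\ell_b(w)=\sum_l\xi_l^b\,g(\xi_l)$. The Vandermonde matrix of the nodes is invertible, so $(x,g)\in\mathcal S_u$ implies that $g$ vanishes at all nodes.

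Altogether, $g$ is a multiple of a fixed polynomial of degree $\deg\chi+\sum_i(\varepsilon_i-j)_+$. The pairs with $g=0$ form a space of dimension $\nu_j(F)$. Therefore
\[
\dim\mathcal S_u\le\nu_j(F)+\Big(j+1-\deg\chi-\sum_i(\varepsilon_i-j)_+\Big)_+.
\]
By \eqref{nu} and \eqref{ist}, $\nu_j(F)-\sum_i(\varepsilon_i-j)_+=(m-s)j-s+e_s(F)$. Substituting this and the value of $\deg\chi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda$ consist of the eigenvalues of $P$ together with $\infty$, and let $\G:=\C\setminus\Lambda$. Then $P$ has rank $r$ on $\G$. We may assume that $Y$ and $Z$ have full rank, and transposition interchanges their roles.

\smallskip\noindent\emph{Step 1: the points of $\Lambda$.}
Let $\lambda_0\in\Lambda$ and $i\le\rho$; for $\lambda_0=\infty$ we pass to the reversed polynomial. By the Cauchy--Binet formula, every $i\times i$ minor of $Q$ vanishes at $\lambda_0$ to order at least $\kappa:=\kappa_1(\lambda_0)+\cdots+\kappa_i(\lambda_0)$. The coefficient of $(\lambda-\lambda_0)^\kappa$ in the leading $i\times i$ minor of $Q$ is a polynomial in $(Y,Z)$. It is not the zero polynomial, since $Y$ and $Z$ can select any $i\times i$ minor of $P$. Thus, generically, $Q$ has normal rank $\rho$ and has the structural indices $\kappa_1(\lambda_0),\dots,\kappa_\rho(\lambda_0)$ at all points of $\Lambda$. This proves item~1 and shows that all random eigenvalues lie in $\G$.

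We record a consequence for $\rho=r$. The smallest orders of vanishing of the minors of $PZ$ lie between those for $P$ and those for $Q$. Hence
\begin{equation}\label{PZ}
\text{$PZ$ has normal rank $r$ and the same structural indices as $P$ on $\Lambda$.}
\end{equation}
It then also has the same left null space as $P$, and so its left minimal indices sum to $N$.

\smallskip\noindent\emph{Step 2: the case $p=q\le r$.}
Here $Q$ is regular. By \eqref{ist} and Step~1, its random eigenvalues have total multiplicity $pd-e_p$.

If $\mu$ is a true eigenvalue of $Q$, then Step~1 gives $p>\rank Q(\mu)=\min(p,\rank P(\mu))$. Hence $Q(\mu)$, $P(\mu)Z$, $YP(\mu)$, and $P(\mu)$ all have the same rank. So $\ker Q(\mu)=\ker P(\mu)Z$, and likewise on the left, which gives $\alpha=\beta=0$.

Let $p<r$. By Lemma~\ref{lem:bertini}a), generically $P(\mu)Z$ and $YP(\mu)$ have rank $p$ for all $\mu\in\G$. Thus $\alpha\ne0$ and $\beta\ne0$ at every random eigenvalue. Lemma~\ref{lem:bertini}b) with $F=YP$ shows that these eigenvalues are simple.

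Let $p=r$, and consider the finite sets
\[
\mathcal L:=\{\mu\in\G:\rank YP(\mu)<r\},\qquad\mathcal R:=\{\mu\in\G:\rank P(\mu)Z<r\}.
\]
The set $\mathcal L$ depends on $Y$ only, and a given point of $\G$ lies outside $\mathcal R$ for almost all $Z$. So generically the two sets are disjoint. For $\mu\in\G$, a full-rank factorization $P(\mu)=XX'$ gives $\det Q(\mu)=\det(YX)\det(X'Z)$. Hence the set of random eigenvalues is $\mathcal L\cup\mathcal R$. Lemma~\ref{lem:bertini}b), applied to $YP$ on $\G\setminus\mathcal L$, shows that the points of $\mathcal R$ are simple eigenvalues. By transposition, so are the points of $\mathcal L$. Eigenvectors at these points are therefore unique up to scaling. It follows that $\alpha=0$ exactly on $\mathcal R$ and $\beta=0$ exactly on $\mathcal L$.

The points of $\mathcal R$ are the eigenvalues of $PZ$ in $\G$. They are simple for $PZ$ as well, because $\det Q$ is a linear combination of the $r\times r$ minors of $PZ$. As $PZ$ has no right minimal indices, \eqref{PZ} and \eqref{ist} give $rd=e_r+|\mathcal R|+N$. So $|\mathcal R|=M$, and similarly $|\mathcal L|=N$. This proves item~3 and the fourth row of the table.

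\smallskip\noindent\emph{Step 3: the other rows of the table.}
Let $p<\min(q,r)$. Two applications of Lemma~\ref{lem:bertini}a) show that first $YP$ and then $Q$ has rank $p$ on $\G$. So there are no random eigenvalues and no left minimal indices, and \eqref{ist} gives $M'=pd-e_p$.

Let $q>r$ and $p\ge r$. By Lemma~\ref{lem:bertini}a), $PZ$ has no eigenvalues in $\G$. By \eqref{PZ} and \eqref{ist}, its right minimal indices sum to $M$. Since $Q$ has the same normal rank as $PZ$, it has the same right null space, and $M'=M$. If $p>r$, another application of Lemma~\ref{lem:bertini}a) shows that $Q$ has no random eigenvalues, and then \eqref{ist} gives $N'=N$. If $p=r$, then $N'=0$, and by \eqref{ist} the random eigenvalues have total multiplicity $N$. They are simple because, by Step~2, the determinant of the first $r$ columns of $Q$ has only simple zeros in $\G$. The remaining two rows follow by transposition.

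\smallskip\noindent\emph{Step 4: the minimal indices.}
Requiring that all coefficients of a polynomial vector of degree less than $j$ lie in the range of $Z$ imposes $(m-q)j$ linear conditions. A null vector of $P$ that satisfies them has the form $Zx$ with $Qx=0$. Hence $\nu_j(Q)\ge\nu_j(P)-(m-q)j$. Moreover, $Q$ has $q-\rho$ right minimal indices with sum $M'$, so \eqref{nu} gives $\nu_j(Q)\ge(q-\rho)j-M'$. This proves \eqref{formula}.

Now let $d=1$ and fix $j$. If $q=\rho$, then $\nu_j(Q)=0$ and equality holds. So let $q>\rho$. It suffices to find one pair $(Y,Z)$ for which $\nu_j(YPZ)$ does not exceed the right-hand side of \eqref{formula}. For any $Y$, applying Lemma~\ref{lem:col} $m-q$ times yields a $Z$ with
\begin{equation}\label{cols}
\nu_j(YPZ)\le\big(\nu_j(YP)-(m-q)j\big)_+.
\end{equation}
If $p\ge r$, a generic $Y$ satisfies $\nu_j(YP)=\nu_j(P)$, and we are done.

Let $p<r$, so that $\rho=p$ and $M'=p-e_p$. Put $F_r:=Y_rP$ with generic $Y_r\in\C^{r,n}$. For $s=r,\dots,p+1$, put $F_{s-1}:=Y_{s-1}F_s$ with generic $Y_{s-1}\in\C^{s-1,s}$. Items 1 and 2 with $q=m$ apply to each of these steps, since an invertible $Z$ has no effect on the structure.

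The pencil $F_r$ has normal rank $r$ and the same right null space as $P$. Write $f_i:=e_i(F_r)$. Then $f_r=r-M$ by \eqref{ist}, and $f_i=e_i$ for $i<r$ because the random eigenvalues of $F_r$ are simple. The later steps create no random eigenvalues. Thus $F_s$ has normal rank $s$, and $e_i(F_s)=f_i$ for $i\le s$. With
\[
\psi(s):=(m-s)\,j-s+f_s,
\]
Lemma~\ref{lem:row} gives $\nu_j(F_{s-1})\le\max\{\nu_j(F_s),\psi(s-1)\}$. The sequence $\psi$ is convex because $(f_s)$ is, so its maximum over $p\le s\le r$ is attained at $p$ or at $r$. Furthermore, $\psi(r)=(m-r)j-M\le\nu_j(P)$. Therefore
\[
\nu_j(F_p)\le\max\{\nu_j(P),\ \psi(p)\}=\max\{\nu_j(P),\ (m-p)\,j-M'\}.
\]
Inserting this into \eqref{cols} with $Y=Y_pY_{p+1}\cdots Y_r$ gives the right-hand side of \eqref{formula}. Only finitely many $j$ have to be considered, since the minimal indices are at most $\rho d$ by \eqref{ist}. The statement for $Q^\top$ follows by transposition.
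\end{proof}

\section{Proof of Theorem~\ref{prob}}\label{sec:proof2}
We bound the probability of failure by the measure of a tube around a variety of ill-posed projections, an approach that goes back to Demmel \cite{Demmel} and others. The argument for the next lemma is the classical one for tubes around complex submanifolds; see \cite{Gray} and, for smooth projective varieties, \cite[Thm.~5.5]{AK}. We include a proof because our variety may be singular.

We use two facts about an irreducible algebraic cone $\Sigma\subseteq\C^K$ of dimension $K-c$; see \cite[\S8 and \S15]{Chirka}. First, at each $a\in\Sigma$, the limits of positive multiples of $a_i-a$, where $a_i\to a$ in $\Sigma$, form a complex algebraic cone of dimension $K-c$, the tangent cone. Second, the volume of $\Sigma$ inside a ball centered at $0$ is $\deg\Sigma$ times the volume of a ball of the same radius in $\C^{K-c}$.

\begin{lemma}\label{lem:tube}
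Let $\Sigma\subseteq\C^K$ be an irreducible algebraic cone of codimension $c\ge1$, and let $g\in\C^K$ be Gaussian. Then $\Prob(\dist(g,\Sigma)<t)\le\deg\Sigma\cdot t^{2c}/c!$, and the ratio of the two sides tends to $1$ as $t\to0$.
\end{lemma}

\begin{proof}
The case $\Sigma=\{0\}$ is immediate, so let $c<K$. Write $g=a+v$, where $a$ is a point of $\Sigma$ nearest to $g$. Then $\operatorname{Re}(v^*w)\le0$ for all $w$ in the tangent cone at $a$. This cone is invariant under complex scalars, so $v$ is orthogonal to it and lies in a complex subspace of dimension at most $c$. The singular locus of $\Sigma$ has dimension at most $K-c-1$. Hence the semialgebraic set of such pairs $(a,v)$ with singular $a$ has real dimension at most $2K-2$. Thus, almost surely, $a$ is a smooth point and $v$ is a normal vector at $a$.

On the normal bundle of the smooth part, the map $(a,v)\mapsto a+v$ has the Jacobian $|\det(I-S_v)|$, where $S_v$ is the shape operator. On a complex submanifold, $S_v$ anticommutes with multiplication by $\mathrm i$, so its eigenvalues come in pairs $\pm\gamma_l$. If $a$ is a nearest point, the Hessian $I-S_v$ of half the squared distance is positive semidefinite. There the Jacobian equals $\prod_l(1-\gamma_l^2)\le1$.

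Since $\Sigma$ is a cone, the vector $a$ is tangent to $\Sigma$ at $a$, and so $\|g\|^2=\|a\|^2+\|v\|^2$. The area formula now gives
\[
\Prob(\dist(g,\Sigma)<t)\le\pi^{-K}\cdot\frac{\pi^ct^{2c}}{c!}\int_\Sigma e^{-\|a\|^2}\,da=\deg\Sigma\cdot\frac{t^{2c}}{c!},
\]
because the integral equals $\pi^{K-c}\deg\Sigma$.

Over a compact subset of the smooth part, the map $(a,v)\mapsto a+v$ is injective on $\|v\|<t$ for small $t$. There its Jacobian and the factor $e^{-\|v\|^2}$ tend to $1$ uniformly as $t\to0$. Exhausting the smooth part by compact sets gives the matching lower bound.
\end{proof}

Let $K:=np+mq$, and equip the space $\C^K$ of pairs $(Y,Z)$ with the Frobenius norm. With $R$ and $C$ as in Section~\ref{sec:prelim}, we define
\[
\Sigma:=\big\{(Y,Z):\ \rank R(\mu)Z<q\ \text{ and }\ \rank YC(\mu)<p\ \text{ for some }\mu\in\C\cup\{\infty\}\big\}.
\]

\begin{lemma}\label{lem:deg}
The set $\Sigma$ is an irreducible algebraic cone of codimension $c$ and degree at most $D$. For the pencil in item~3 of Theorem~\ref{prob}, the degree equals $D$.
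\end{lemma}

\begin{proof}
Let $M+N>0$. Then $n+m>2r$, and so $K>2r$. In $\PP^1\times\PP^{q-1}\times\PP^{p-1}\times\PP^{K-1}$, consider the set $\mathcal I$ of points $(\mu,x,w,(Y,Z))$ with
\[
R(\mu)Zx=0,\qquad w^\top YC(\mu)=0,
\]
where the rows of $R$ and the columns of $C$ are homogenized with their own degrees. For each $(\mu,x,w)$ these are $2r$ independent linear equations for $(Y,Z)$. Hence $\mathcal I$ is a projective bundle over the first three factors. It is smooth and irreducible of dimension $K-1-c$, and its image in $\PP^{K-1}$ is the projectivization of $\Sigma$.

By the multihomogeneous B\'ezout theorem \cite[Ex.~8.4.2]{Fulton}, the number of points of $\mathcal I$ over a generic linear subspace of $\PP^{K-1}$ of codimension $K-1-c$ is the coefficient of $z_0z_1^{q-1}z_2^{p-1}h^c$ in
\[
\prod_{i=1}^r(a_iz_0+z_1+h)\ \prod_{i=1}^r(b_iz_0+z_2+h).
\]
Since $\sum_ia_i=M$ and $\sum_ib_i=N$, this coefficient is the number $D$ in \eqref{cD}. It is positive, so the image of $\mathcal I$ has dimension $K-1-c$. Moreover, $D$ is the product of $\deg\Sigma$ and the number of preimages of a generic point of the image.

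If $M=N=0$, then $R$ and $C$ are constant. The same argument without the factor $\PP^1$ gives the values of $c$ and $D$ stated for this case. (If $K=2r$, then $\Sigma=\{0\}$, $c=K$, and $D=1$.)

Now let $P$ be the pencil in item~3. It has no eigenvalues, and distinct values of $\mu$ give distinct kernels and distinct ranges of $P(\mu)$. Fix $(\mu_0,x,w)$ and consider a generic pair $(Y,Z)$ in the fiber of $\mathcal I$ over this point. Then $P(\mu_0)Z$ has rank exactly $q-1$, and $YP(\mu_0)$ has rank exactly $p-1$.

For any given $\mu\ne\mu_0$, the matrix $P(\mu)Z$ generically has rank $q$. Indeed, we can take $Zx$ in $\ker P(\mu_0)\setminus\ker P(\mu)$, while $Z$ is unrestricted on a complement of $x$. Hence $P(\mu)Z$ is rank deficient for only finitely many $\mu$. By the same argument, for generic $Y$ the matrix $YP(\mu)$ has rank $p$ at each of these finitely many values other than $\mu_0$. So $(\mu_0,x,w)$ is determined by $(Y,Z)$. The map from $\mathcal I$ is therefore generically injective, and $\deg\Sigma=D$.
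\end{proof}

\begin{proof}[Proof of Theorem~\ref{prob}]
Suppose that $\mu$ is not an eigenvalue of $P$, and let $x$ and $y$ be unit vectors. Let $\Pi$ and $\Pi'$ be the orthogonal projectors onto $(\ker P(\mu))^\perp$ and $\operatorname{range}P(\mu)$, and put
\[
Z':=Z-\Pi Zxx^*,\qquad Y':=Y-yy^*Y\Pi'.
\]
Then $P(\mu)Z'x=0$ and $y^*Y'P(\mu)=0$, so $(Y',Z')\in\Sigma$ by \eqref{RC}. Consequently,
\begin{equation}\label{dist}
\dist((Y,Z),\Sigma)^2\le\|\Pi Zx\|^2+\|y^*Y\Pi'\|^2\le\frac{\alpha^2+\beta^2}{\sigma_r(P(\mu))^2}.
\end{equation}
The strict inequalities in items 1 and 2 cannot hold at an eigenvalue of $P$. Hence the event in \eqref{gauss} implies $\dist((Y,Z),\Sigma)<t$, and item~1 follows from Lemmas~\ref{lem:tube} and~\ref{lem:deg}.

For item~3, all $r$ nonzero singular values of $P(\mu)$ are equal, for every $\mu$. Let $(Y',Z')\in\Sigma$ be at distance less than $t$ from $(Y,Z)$. Choose $\mu$ and unit vectors $x,y$ with $P(\mu)Z'x=0$ and $y^*Y'P(\mu)=0$. Then
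\[
\alpha^2+\beta^2\le\sigma_r(P(\mu))^2\big(\|Z-Z'\|_F^2+\|Y-Y'\|_F^2\big)<t^2\sigma_r(P(\mu))^2.
\]
So the event in \eqref{gauss} coincides with the event $\dist((Y,Z),\Sigma)<t$, and the two lemmas give the claim.

For item~2, take independent Gaussian matrices $\widehat W$ and $\widehat Z$ with polar decompositions $\widehat W=WH_1$ and $\widehat Z=ZH_2$. By unitary invariance, $W$ and $Z$ have the required distribution and are independent of $(H_1,H_2)$. For a fixed unit vector $x$, the number $\|H_2^{-1}x\|^{-2}$ is distributed as $1/\big((\widehat Z^*\widehat Z)^{-1}\big)_{11}$. This is the squared distance from the first column of $\widehat Z$ to the span of the others, and it has mean $m-q+1$. Similarly, $\|H_1^{-1}y\|^{-2}$ has mean $n-p+1$.

Let $\mathcal B$ be the event in item~2, and let $\Delta:=\dist((\widehat W^*,\widehat Z),\Sigma)^2$. Fix $(W,Z)\in\mathcal B$ together with a triplet $(\mu,x,y)$ that witnesses this. Applying \eqref{dist} to $(\widehat W^*,\widehat Z)$ and to the normalized vectors $H_2^{-1}x$ and $H_1^{-1}y$ gives
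\[
\Delta\le\frac{\|H_2^{-1}x\|^{-2}\,\alpha^2+\|H_1^{-1}y\|^{-2}\,\beta^2}{\sigma_r(P(\mu))^2}.
\]
Thus $\mathbb E(\Delta\mid W,Z)<t^2$ on $\mathcal B$. For $\tau>t^2$, Lemmas~\ref{lem:tube} and~\ref{lem:deg} yield
\[
(\tau-t^2)\Prob(\mathcal B)\le\mathbb E(\tau-\Delta)_+=\int_0^\tau\Prob(\Delta<u)\,du\le\frac{D\,\tau^{c+1}}{(c+1)!}.
\]
The choice $\tau=(1+1/c)\,t^2$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have determined the generic structure of a projection of any size. For pencils, Theorem~\ref{main} gives the full Kronecker form. For matrix polynomials it gives the normal rank, all structural indices, the number and simplicity of the random eigenvalues, and the sums of the minimal indices, with no assumption on the shape of the problem or on multiplicities. Example~\ref{ex:counter} shows that the individual minimal indices depend on more than the eigenstructure already for $d=2$.

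For the projection method, this means that an underestimated normal rank can be detected unless $P(\lambda)=\varphi(\lambda)A$. In addition, Theorem~\ref{prob} turns the residual test into a certificate with an explicit failure probability, valid for exact and for computed eigentriplets alike. This bound is proved for complex $W$ and $Z$, and its optimality is shown for the Gaussian case. We do not have a corresponding estimate for real projections.

\end{document}
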